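\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\si}{$\sigma$\nobreakdash-}
\newcommand{\hm}{\mathscr H}
\newcommand{\ubox}{\boldsymbol{\upsilon}}
\newcommand{\cn}{\mathsf N}
\newcommand{\rr}{\boldsymbol r}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\dBC}{\mathsf{dBC}}
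\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\pdim}{\dim_{\mathsf{P}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Null-additivity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $0<s\leq d$ we characterize the sets $X\subs\Rset^d$, measurable or not, such that
$X+N$ is Lebesgue null whenever $\hm^s(N)=0$. An analytic set has this property
if and only if its $(d-s)$-dimensional box-counting submeasure is \si finite.
For arbitrary sets the same statement is independent of ZFC. We also extend the
Erd\H os-Kunen-Mauldin Theorem and the consistency of the dual Borel Conjecture
to Hausdorff measures, with a logarithmic factor that we show to be optimal.
\end{abstract}
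\maketitle

\section{Introduction}

Galvin, Mycielski and Solovay~\cite{GMS} discovered that Borel's strong measure zero,
a metric notion, can be recognized from algebraic sums. Zindulka~\cite{Z1,Z} has since matched
other additive properties with fractal measures. Call $X$ \emph{null-additive} if $X+N$
is Lebesgue null for every Lebesgue null set $N$. Three theorems describe sums with null sets.

\textbullet{}
A subset of $\Rset^d$ is null-additive if and only if it has \emph{strict measure zero}, that is,
all of its packing measures vanish. This is due to Zindulka~\cite{Z}
and builds on Shelah's work~\cite{Sh} in the Cantor group.

\textbullet{}
By Erd\H os, Kunen and Mauldin~\cite{EKM}, for every uncountable analytic set $X\subs\Rset$
there is a closed null set $N$ with $X+N=\Rset$.

\textbullet{}
By Carlson~\cite{Ca}, it is consistent that for every uncountable $X\subs\Rset$ there is a null set
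$N$ with $X+N=\Rset$. This statement is the \emph{dual Borel Conjecture}.

\medskip
All three distinguish only between sets of dimension zero. In positive dimension,
packing and Hausdorff dimensions are known to be dual to each other. For products this was proved by
Bishop and Peres~\cite{BP} and Xiao~\cite{Xi}. For sums, Keleti and M\'ath\'e~\cite[Theorem 1.9]{KM}
proved that if $X\subs\Rset^d$ is analytic and $\pdim X>d-s$, then $X+N$ has interior points for some
compact set $N$ with $\hm^s(N)=0$. Their theorem does not cover the critical case $\pdim X=d-s$
or sets that are not analytic. When $s=d$, the theory of null-additive sets
lies entirely in that case.

We settle the critical case in every dimension. Let $\phi$ be a gauge such that $\phi(r)/r^d$ is
non-increasing and $\phi(r)\leq r^\del$ near $0$ for some $\del>0$, for instance $\phi(r)=r^s$
with $0<s\leq d$. Put $\phi^*(r)=r^d/\phi(r)$. Say that $X\subs\Rset^d$ is \emph{$\phi$-additive} if
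$X+N$ is Lebesgue null whenever $\hm^\phi(N)=0$. Write $\cn_E(r)$ for the covering number of $E$
and $\ubox^\theta$ for the box-counting submeasure induced by $\theta$.

\textbullet{}
An arbitrary set $X$ is $\phi$-additive if and only if it is \emph{$\phi$-thin}: whenever
$\sum_i\phi(r_i)<\infty$, the set $X$ is a countable union of sets $E$ with
$\sum_i r_i^d\,\cn_E(r_i)<\infty$ (Theorem~\ref{main}). In other words, if all the sums are null, then
they are null by the Borel-Cantelli Lemma.

\textbullet{}
If $X$ is analytic, then either $\ubox^{\phi^*}$ is \si finite on $X$ and $X$ is $\phi$-additive,
or $X+N$ has full measure for some $\hm^\phi$-null set $N$ (Theorem~\ref{analytic}).

\textbullet{}
If the analytic set $X$ is larger by one logarithm, then $X+N=\Rset^d$ for a closed
$\hm^\phi$-null set $N$. On the line, for $\phi(r)=r^s$ with $0<s<1$, no factor of smaller order
suffices (Theorems~\ref{analytic} and~\ref{sharp}).

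\smallskip
Thus every subset of $\Rset^d$ obeys the first row below. The second row is the
case $\phi(r)=r^d$, which is Zindulka's theorem.
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
$\ubox^{\phi^*}$ is \si finite & $\Longrightarrow$ & $\phi$-thin &
  $\Longleftrightarrow$ & $\phi$-additive\\
countable & $\Longrightarrow$ & strict measure zero & $\Longleftrightarrow$ & null-additive
\end{tabular}
\end{center}
In the second row it is enough to control $X$ at a sparse set of scales, because covering numbers are
monotone. In the first row every scale contributes. Testing the scales separately only shows that
their contributions are bounded, whereas we need them to be summable. The main new tool
is Lemma~\ref{many}, which tests many scales at once.

Section~\ref{sec:fractal} fixes the measures we use and Section~\ref{sec:thin} introduces thin sets.
Section~\ref{sec:exp} contains the finite construction, from which
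Section~\ref{sec:add} derives the characterization of $\phi$-additive sets.
Analytic sets are treated in Section~\ref{sec:analytic} and independence in Section~\ref{sec:bc}.
In Section~\ref{sec:rem} we explain why packing measure cannot replace the box-counting submeasure
and why some restriction on the gauge is needed.

\subsection*{Borel Conjecture}
For $\phi(r)=r^d$ the converse of the implication in the diagram says that all null-additive
sets are countable. We show that the converse consistently holds for all our gauges at once, together
with a dual Borel Conjecture for each of them (Theorem~\ref{consistent}). On the other hand, a single
uncountable null-additive set refutes the converse for every power gauge (Proposition~\ref{fails}).

We give $\Rset^d$ the maximum metric and write $\lambda$ for Lebesgue measure.
Dyadic cubes are half-open, and $E^n$ is the union of the dyadic cubes of side $2^{-n}$ that meet $E$.
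A \emph{portion} of a set is a nonempty relatively open subset. The symbol $\abs{\cdot}$ denotes
the size of a finite set or the length of an interval.

\section{Hausdorff measure and box-counting submeasure}\label{sec:fractal}

\subsection*{Hausdorff measure}
By a \emph{gauge} we mean a non-decreasing right-continuous function
$\phi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It induces the Hausdorff measure
$\hm^\phi$. We write $s$ for the gauge $r^s$.
The \emph{cost} of a family $\mc A$ of sets is $\sum_{A\in\mc A}\phi(\diam A)$.
Recall that $\hm^\phi(N)=0$ if and only if there are sets $U_i$ and numbers $r_i>0$ with
$\diam U_i\leq r_i$ and $\sum_i\phi(r_i)<\infty$ such that each point of $N$ is in infinitely many $U_i$.

A gauge is \emph{regular} if $\phi(r)/r^d$ is non-increasing; then $\phi(2r)\leq2^d\phi(r)$.
It has \emph{positive dimension} if there is $\del>0$ such that $\phi(r)\leq r^\del$ for all small $r$.
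With a regular gauge we associate the non-decreasing functions
\[
  \phi^*(r)=\frac{r^d}{\phi(r)},\qquad
  \phi^\flat(r)=\frac{\phi^*(r)}{\log\bigl(e+1/\phi^*(r)\bigr)}.
\]

\subsection*{Box-counting submeasure}
Let $\cn_E(r)$ be the least number of sets of diameter at most $r$ that cover $E$.
Passing to the closure of $E$ does not change it, and
\begin{equation}\label{count}
  \cn_E(r/2)\leq2^d\,\cn_E(r),\qquad
  \cn_E(2^{-n})\leq2^{dn}\lambda(E^n)\leq2^d\,\cn_E(2^{-n}).
\end{equation}
For a positive function $\theta$ let
\[
  \ubox_0^\theta(E)=\limsup_{r\to0}\theta(r)\,\cn_E(r),\qquad
  \ubox^\theta(X)=\inf\Bigl\{\sum_j\ubox_0^\theta(E_j):X\subs\bigcup_{j\in\omega}E_j\Bigr\}.
\]
Thus $\ubox^\theta$ is \si finite on $X$ exactly when $X$ is covered by countably many compact sets
$E$ with $\ubox^\theta_0(E)<\infty$. For constant $\theta$ this means that $X$ is countable.

\begin{lem}\label{kernel}
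Let $X$ be analytic. Then $\ubox^\theta$ is not \si finite on $X$ if and only if $X$ contains a nonempty
bounded $G_\del$ set $G$ such that $\ubox_0^\theta(U)=\infty$ for each portion $U$ of $G$.
\end{lem}
\begin{proof}
Sufficiency is the Baire Category Theorem. For necessity we use Solecki's theorem~\cite{So}:
if an analytic set is not covered by countably many members of a given family of closed sets, then it has
a $G_\del$ subset that is not so covered. Remove from that subset all portions on which
$\ubox^\theta$ is \si finite, and take a bounded portion of what remains.
\end{proof}

\section{Thin sets}\label{sec:thin}

\begin{defn}
For a sequence $\rr=\seq{r_i}$ of positive numbers tending to $0$, let $\mc S(\rr)$ be the \si ideal
generated by the sets $E\subs\Rset^d$ with $\sum_ir_i^d\,\cn_E(r_i)<\infty$.
A set is \emph{$\phi$-thin} if it belongs to $\mc S(\rr)$ whenever $\sum_i\phi(r_i)<\infty$.
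\end{defn}

The next proposition is the covering argument behind the usual product inequalities, cf.~\cite{Ho}.

\begin{prop}\label{easy}
Let $\phi$ be a regular gauge and $X\subs\Rset^d$. Each condition implies the next one.
\begin{enum}
\item $\ubox^{\phi^*}$ is \si finite on $X$,
\item $X$ is $\phi$-thin,
\item $\hm^d(X\times N)=0$ for every $N\subs\Rset^d$ with $\hm^\phi(N)=0$,
\item $X$ is $\phi$-additive.
\end{enum}
\end{prop}
\begin{proof}
(i)\Implies(ii): If $\ubox_0^{\phi^*}(E)<\infty$, then $r^d\,\cn_E(r)=O(\phi(r))$ as $r\to0$.

(ii)\Implies(iii): Take $U_i$ and $r_i$ witnessing $\hm^\phi(N)=0$, and let
$\sum_ir_i^d\,\cn_E(r_i)<\infty$. Each point of $E\times N$ lies in infinitely many sets $E\times U_i$,
and $E\times U_i$ is covered by $\cn_E(r_i)$ sets of diameter at most $r_i$.
So $\hm^d(E\times N)=0$. Countably many such sets $E$ cover $X$.

(iii)\Implies(iv): Addition is Lipschitz.
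\end{proof}

By~\cite[Lemma 3.3]{Z}, $X$ has strict measure zero exactly when $\ubox^\theta(X)=0$ for all gauges $\theta$.

\begin{prop}\label{endpoint}
A set $X\subs\Rset^d$ is $d$-thin if and only if it has strict measure zero.
\end{prop}
\begin{proof}
If $\sum_ir_i^d<\infty$, there is a gauge $\theta$ with $\sum_ir_i^d/\theta(r_i)<\infty$, and every set
with $\ubox^\theta(X)=0$ belongs to $\mc S(\rr)$.

Conversely, given a gauge $\theta$, choose $\rho_k\searrow0$ with $\rho_k\leq2^{-k}$ and
$\theta(\rho_k)\leq4^{-k}$. Let $\rr$ repeat $\rho_{k+1}$ so many times that the $d$-th powers of these
terms add up to a number in $[2^{-k},2^{1-k}]$. If $\sum_ir_i^d\,\cn_E(r_i)<\infty$, then
$\cn_E(\rho_{k+1})=O(2^k)$. Hence $\theta(r)\cn_E(r)=O(2^{-k})$ for $\rho_{k+1}\leq r\leq\rho_k$, and
$\ubox_0^\theta(E)=0$.
\end{proof}

\section{Expansion at many scales}\label{sec:exp}

Let $p$ be a prime and $k\geq1$. For $u\in\Fset_p$ let $V_u\subs\Fset_p^k$ be the line spanned by
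$(1,u,\dots,u^{k-1})$, and for $w\colon\Fset_p^k\to\Rset$ put $L_uw(x)=\sum_{v\in V_u}w(x-v)$.
Means and variances refer to the uniform distribution on $\Fset_p^k$. The following observation
is familiar from constructions of small-bias sets~\cite{AGHP}.

\begin{lem}\label{cone}
For any real functions $w$ and $w_u$ on $\Fset_p^k$,
\begin{enum}
\item $\Var\bigl(\sum_uL_uw_u\bigr)\leq k\sum_u\Var(L_uw_u)$,
\item $\sum_u\Var(L_uw)\leq kp^2\Var w$.
\end{enum}
\end{lem}
\begin{proof}
The operator $L_u$ multiplies the Fourier coefficient at $\xi$ by $p$ if $\xi\perp V_u$, and by $0$ otherwise.
For $\xi\neq0$ the condition $\xi\perp V_u$ says that $u$ is a root of a nonzero polynomial of degree
less than $k$, so it holds for fewer than $k$ values of $u$. Apply Parseval's identity and, for (i),
the Cauchy-Schwarz inequality at each $\xi\neq0$.
\end{proof}

We want an open set $A$ made of cubes of many sizes such that, for \emph{every} set $E$ that is sparse
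at a coarse scale, the contributions of the different sizes to $E+A$ add up. We move the coarse cubes by
translations and act inside them by the lines $V_u$. Since $E$ meets few coarse cubes, a given direction
is rarely used twice in the same target cube. Different directions are almost orthogonal by Lemma~\ref{cone}.

\begin{lem}\label{many}
Let $g\geq0$ and $l\geq1$ be integers, $h=2^{dg}$, $k=dl$, and let $p\geq h^2$ be a prime.
Let $I$ be a nonempty set of integers $n$ with $2^g\leq2^n\leq2^gp^l$, and let $\mu_n$, $n\in I$,
be positive integers with sum $\mu\leq h$.

There is an open set $A$ made of at most $2^{d+k}p^2\mu_n$ cubes of side $2^{2-n}$ for each $n\in I$
with the following property. Suppose that $E,K\subs[0,1)^d$, that $K$ is compact and that
$(E+A)\cap K=\emptyset$. Put $b=p^2\sum_{n\in I}\mu_n\lambda(E^n)$.
\begin{enum}
\item If $g=0$, then $b\,\lambda(K)\leq4k^2$.
\item If $\mu\,\lambda(E^g)\leq\frac12$ and $g'$ is an integer with $2^{g'}\geq2^{g+2}p^l$, then
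\[
  \lambda\bigl(K^g\setminus K^{g'}\bigr)\geq\frac{\lambda(K)^2}{2^{d+2}}\cdot\frac{b}{b+4k^2}.
\]
\end{enum}
\end{lem}
\begin{proof}
\emph{Cells.} Let $H=(\Zset/2^g\Zset)^d$ and $\Omega=H\times\Fset_p^k$. Write $x\in\Fset_p^k$ as
$(x_1,\dots,x_l)$ with $x_j\in\Fset_p^d$. Using least nonnegative residues, put
\[
  \iota(c,x)=2^{-g}\Bigl(c+\sum_{j=1}^lx_jp^{-j}\Bigr).
\]
Identify $(c,x)\in\Omega$ with the \emph{cell} $\iota(c,x)+[0,2^{-g}p^{-l})^d$.
The cells partition $[0,1)^d$, and those with a common $c$ form a dyadic cube of side $2^{-g}$,
which we identify with $c$. For $\gamma\in\Omega$ the set
\[
  \Delta(\gamma)=\{\iota(\gamma'+\gamma)-\iota(\gamma'):\gamma'\in\Omega\}\subs\Rset^d
\]
has at most $2^{d+k}$ points, since each of the $d+k$ coordinates either wraps around or does not.

\emph{The set $A$.} Since $h$ is a power of two, $H$ admits a doubly transitive group $\Pi$ of at most
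$h^2$ permutations: take the affine group of the field with $h$ elements, or the trivial group if $h=1$.
Choose $D\subs\Fset_p$ of size at least $p/2$ and divisible by $\abs\Pi$. Assign to each $u\in D$ a
permutation $\pi_u\in\Pi$, using all members of $\Pi$ equally often. Choose disjoint sets
$\Lambda_n\subs H$ with $\abs{\Lambda_n}=\mu_n$. Let $A$ be the union of the sets
\[
  \Delta(z,v)+(-2^{1-n},2^{1-n})^d,\qquad n\in I,\ u\in D,\ \pi_u(z)\in\Lambda_n,\ v\in V_u.
\]
The number of cubes is as claimed.

\emph{A function carried by $E+A$.} We may assume $E\neq\emptyset$. Let $S\subs H$ be the set of
cubes that meet $E$, so $\abs S=h\lambda(E^g)$. Let $W_n\subs S\times\Fset_p^k$ be the set of cells that meet
$E^n$, and let $w_{n,e}$ be the indicator of $\{x:(e,x)\in W_n\}$. Put
\[
  a=\abs D\,p\sum_{n\in I}\mu_n\lambda(W_n)\geq b/2.
\]
Call $(e,n)\in S\times I$ an \emph{entry} of $(c,u)\in H\times D$ if $\pi_u(c-e)\in\Lambda_n$.
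Let $f_{c,u}=L_uw_{n,e}$ if $(e,n)$ is the only entry of $(c,u)$, and let $f_{c,u}=0$ if $(c,u)$
has no entry or more than one. Define
\[
  f(c,x)=\sum_{u\in D}f_{c,u}(x)
\]
and regard $f$ as a function on $[0,1)^d$ that is constant on cells.

If $f(c,x)>0$, then $(c,x)=\gamma'+(z,v)$ with $\gamma'\in W_n$, $\pi_u(z)\in\Lambda_n$ and $v\in V_u$
for some $n$ and $u$. So the cell $(c,x)$ is the translate of the cell $\gamma'$ by a point of $\Delta(z,v)$.
Cells have side at most $2^{-n}$, so each point of $\gamma'$ is at distance less than $2^{1-n}$ from $E$.
Hence $\{f>0\}\subs E+A$, and $f$ vanishes on $K$.

\emph{The mean.} Fix $c$, $e$ and $n$. There are exactly $\abs D\mu_n/h$ values of $u$ for which $(e,n)$ is
an entry of $(c,u)$. For fixed $e'\neq e$, the proportion of them for which $e'$ also occurs
in an entry is $(\mu-1)/(h-1)\leq\mu/h$, by double transitivity. In case (ii) we have $\abs S\mu/h\leq\frac12$,
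so $(e,n)$ is the only entry for at least half of these $u$. In case (i) it is always the only entry.
The mean of $L_uw_{n,e}$ is $p$ times that of $w_{n,e}$, and the means of $w_{n,e}$, $e\in S$, add up to
$h\lambda(W_n)$. Therefore for every $c\in H$
\begin{equation}\label{mean}
  \text{the mean of $f(c,\cdot)$ lies in $[a/2,a]$,}
\end{equation}
and in case (i) it equals $a$.

\emph{The variance.} For fixed $u$, $e$ and $n$ there are $\mu_n$ values of $c$ such that $(e,n)$ is an
entry of $(c,u)$. The variance of an indicator is at most its mean. So Lemma~\ref{cone} gives
\begin{equation}\label{var}
\begin{aligned}
  \frac1h\sum_c\Var f(c,\cdot)&\leq\frac kh\sum_{c,u}\Var f_{c,u}
   \leq\frac kh\sum_{n,e}\mu_n\sum_u\Var(L_uw_{n,e})\\
  &\leq k^2p^2\sum_n\mu_n\lambda(W_n)\leq2k^2a.
\end{aligned}
\end{equation}

In case (i), Chebyshev's inequality yields $\lambda(K)\leq2k^2/a\leq4k^2/b$.

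In case (ii), \eqref{mean} and \eqref{var} give $\int_{K^g}f\geq a\lambda(K)/2$ and
$\int f^2\leq a^2+2k^2a$. By the Cauchy-Schwarz inequality,
\[
  \lambda\bigl(K^g\cap\{f>0\}\bigr)\geq\frac{\lambda(K)^2}4\cdot\frac a{a+2k^2}
  \geq\frac{\lambda(K)^2}4\cdot\frac b{b+4k^2}.
\]
The set on the left is a union of cells disjoint from $K$. The dyadic cubes of side $2^{-g'}$ contained
in such a cell fill at least a proportion $2^{-d}$ of it, and they lie in $K^g\setminus K^{g'}$.
\end{proof}

\section{Additive sets in Euclidean spaces}\label{sec:add}

For each sequence of radii, one null set tests all sets $X$.

\begin{thm}\label{test}
Let $\phi$ be a regular gauge of positive dimension and let $\sum_i\phi(r_i)<\infty$. There is a
$G_\del$ set $N\subs\Rset^d$ with $\hm^\phi(N)=0$ such that every set $X\subs\Rset^d$ with
$\lambda(X+N)=0$ belongs to $\mc S(\rr)$.
\end{thm}
\begin{proof}
Fix $0<\del\leq1$ with $\phi(r)\leq r^\del$ for small $r$, and let
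\[
  l=\lceil32/\del\rceil,\qquad k=dl,\qquad\eta=\del^2/(80d).
\]
Let $m_n$ be the larger of $\lceil2^{\del n/2}\rceil$ and $\abs{\{i:2^{-n-1}<r_i\leq2^{-n}\}}$.
Then $\sum_nm_n\phi(2^{-n})<\infty$. Since $\phi(2^{-n})\geq\phi(1)2^{-dn}$, we have $m_n\leq2^{dn}$
for large $n$. By~\eqref{count}, a set $E\subs[0,1)^d$ belongs to $\mc S(\rr)$ as soon as
\begin{equation}\label{goal}
  \sum_nm_n\lambda(E^n)<\infty.
\end{equation}

We construct open sets of two kinds. For each large $n$ choose, by Bertrand's postulate, a prime $p$ with
$m_n/4\leq p^2\leq m_n$. Then $p^l\geq2^n$. Let $A_n$ be given by Lemma~\ref{many} with $g=0$,
$I=\{n\}$ and $\mu_n=1$.

For each large power of two $T$ and each integer $j$ let
\[
  I(T,j)=\bigl\{n\in[T,2T):2^{j\eta T}\leq m_n<2^{(j+1)\eta T}\bigr\}.
\]
If this set is nonempty, then $\del/4\leq j\eta\leq2d$. In that case choose a prime $p$ with
$2^{j\eta T}/4\leq p^2\leq2^{j\eta T}$ and put
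\[
  g=\lfloor\del T/(20d)\rfloor,\qquad g'=(k+3)T,\qquad\mu_n=\lfloor m_n/p^2\rfloor\quad(n\in I(T,j)).
\]
With $\mu=\sum_n\mu_n$ we have
\begin{equation}\label{param}
  2^{\del T/8-1}\leq p\leq2^{dT},\qquad m_n/2\leq p^2\mu_n\leq m_n,\qquad\mu\leq4T2^{\eta T}.
\end{equation}
For large $T$ it follows that $h=2^{dg}$ satisfies $h^2\leq2^{\del T/10}\leq p$ and $\mu\leq h$,
that $p^l\geq2^{2T}$, and that $2^{g'}\geq2^{g+2}p^l$. So Lemma~\ref{many} applies to $I(T,j)$ and gives
a set $A_{T,j}$.

List all the sets $A_n$ and $A_{T,j}$ as $\seq{O_t:t\in\omega}$ and let $N=\bigcap_q\bigcup_{t\geq q}O_t$.
Altogether they use at most $2^{d+k+1}m_n$ cubes of side $2^{2-n}$. The total cost of these cubes is
finite, so $\hm^\phi(N)=0$.

Suppose $\lambda(X+N)=0$. After splitting and translating $X$ we may assume $X\subs[0,1)^d$.
Choose a nonempty compact set $K_0\subs[0,1)^d\setminus(X+N)$ all of whose portions have positive measure.
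We use the Baire category argument that is customary for the null ideal, cf.~\cite{BJ,Sh}.
If $x\in X$, then $x+N$ misses $K_0$, so one of the open sets $x+\bigcup_{t\geq q}O_t$ misses a portion
of $K_0$. Hence $X$ is covered by the countably many sets
\[
  E=\{x\in[0,1)^d:\forall t\geq q\ \ (x+O_t)\cap K=\emptyset\},
\]
where $q\in\omega$ and $K$ is an intersection of $K_0$ with a closed rational cube such that $\lambda(K)>0$.
It remains to prove~\eqref{goal} for each such $E$.

Lemma~\ref{many}(i), applied to $A_n$, gives $m_n\lambda(E^n)\leq16k^2/\lambda(K)$ for large $n$.
Thus $\lambda(E^n)=O(2^{-\del n/2})$. For the parameters of $A_{T,j}$ this means
$\lambda(E^g)=O(2^{-2\eta T})$, so by~\eqref{param} we have $\mu\,\lambda(E^g)\leq\frac12$ for large $T$.
Put $b_{T,j}=\frac12\sum_{n\in I(T,j)}m_n\lambda(E^n)$. For large $T$, Lemma~\ref{many}(ii) gives
\[
  \frac{b_{T,j}}{b_{T,j}+4k^2}\leq\frac{2^{d+2}}{\lambda(K)^2}
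  \sum_{g\leq n<g'}\lambda\bigl(K^n\setminus K^{n+1}\bigr).
\]
The ratio $g'/g$ is bounded and $T$ runs through powers of two, so each $n$ lies in boundedly many of the
intervals $[g,g')$. Also $j$ takes only finitely many values, and the sets $K^n\setminus K^{n+1}$ are disjoint.
So the right-hand sides have a finite sum over $T$ and $j$.
Therefore $\sum_{T,j}b_{T,j}<\infty$, which is~\eqref{goal}.
\end{proof}

Together with Proposition~\ref{easy} this proves the main theorem.

\begin{thm}\label{main}
Let $\phi$ be a regular gauge of positive dimension. For every set $X\subs\Rset^d$ the following
are equivalent.
\begin{enum}
\item $X$ is $\phi$-thin,
\item $X$ is $\phi$-additive,
\item $\hm^d(X\times N)=0$ for every $N\subs\Rset^d$ with $\hm^\phi(N)=0$.
\end{enum}
\end{thm}

By Proposition~\ref{endpoint}, the case $\phi=d$ is the characterization of null-additive subsets of
$\Rset^d$ in~\cite{Z}. We also obtain a form of the Keleti-M\'ath\'e duality that needs no regularity of $X$.

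\begin{coro}
For every nonempty set $X\subs\Rset^d$,
\[
  \pdim X=d-\inf\{\hdim N:X+N\text{ is not Lebesgue null}\}.
\]
\end{coro}
\begin{proof}
By~\cite{Tr}, $\pdim X$ is the infimum of those $t$ for which $\ubox^t$ is \si finite on $X$.
So if $0<s<d-\pdim X$, then $X$ is $s$-additive by Proposition~\ref{easy}.
Conversely, let $X$ be $s$-additive, and apply Theorem~\ref{main} to the sequence that repeats $2^{-n}$
exactly $\lfloor2^{sn}/n^2\rfloor$ times. Then $X$ is a countable union of sets with
$\cn_E(2^{-n})=O(n^22^{(d-s)n})$, and $\pdim X\leq d-s$.
\end{proof}

\section{Analytic sets}\label{sec:analytic}

In this section the gauge need not have positive dimension. We begin with the greedy
argument of Lorentz~\cite{Lo}.

\begin{lem}\label{greedy}
Let $\phi$ be regular, let $Y,B\subs\Rset^d$ be bounded and let $\eps>0$.
\begin{enum}
\item If $\ubox_0^{\phi^*}(Y)=\infty$, there are a finite set $F\subs Y$ and a finite family $\mc A$ of open
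rational cubes of cost less than $\eps$ such that $F+\bigcup\mc A$ covers $B$ up to a set of
measure less than $\eps$.
\item If $\ubox_0^{\phi^\flat}(Y)=\infty$, we can have $B\subs F+\bigcup\mc A$.
\end{enum}
\end{lem}
\begin{proof}
Let $r=2^{-n}$. Let $S$ and $T$ be the sets of those $a\in\Zset^d$ for which $ra+[0,r)^d$ meets $Y$ and $B$,
respectively. Then $\abs{T-S}\leq Cr^{-d}$ with $C$ independent of $n$. Let $F$ contain one point of $Y$ from
each cube indexed by $S$. If $A\subs\Zset^d$, then $F+rA+(-r,r)^d$ contains all cubes indexed by $S+A$.
We let $\mc A$ consist of the cubes $ra+(-r,r)^d$, $a\in A$, for a suitable $A$.

By averaging over $T-S$, some translate of $S$ covers a proportion at least $\abs S/\abs{T-S}$ of any given
subset of $T$. So for any $u\geq0$, at most $(u+1)\abs{T-S}/\abs S$ translates leave at most
$e^{-u}\abs T$ points of $T$ uncovered. The cost is at most $2^dC(u+1)/v$, where
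$v=\abs S\phi^*(r)\geq\cn_Y(r)\phi^*(r)$.

By~\eqref{count} and monotonicity of $\phi^*$ and $\phi^\flat$, the upper limits in the hypotheses are
infinite also along $r=2^{-n}$. For (i), take $u$ large and then choose $n$ to make $v$ large.
For (ii), take $u=\log\abs S$ and cover each remaining point by its own translate. The cost is at most
\[
  2^dC\,\frac{2+\log\abs S}v\leq2^dC\Bigl(\frac{2+\log v}v+\frac1{\abs S\phi^\flat(r)}\Bigr).
\]
Since $v\geq\abs S\phi^\flat(r)$, this is less than $\eps$ for a suitable $n$.
\end{proof}

\begin{thm}\label{analytic}
Let $\phi$ be a regular gauge and let $X\subs\Rset^d$ be analytic.
\begin{enum}
\item Either $\ubox^{\phi^*}$ is \si finite on $X$ and $X$ is $\phi$-additive, or there is a set $N$ with
$\hm^\phi(N)=0$ such that $X+N$ contains almost every point of $\Rset^d$.
\item If $\ubox^{\phi^\flat}$ is not \si finite on $X$, there is a closed set $N$ with $\hm^\phi(N)=0$
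and $X+N=\Rset^d$.
\end{enum}
\end{thm}
\begin{proof}
(i) By Proposition~\ref{easy} we may assume that $\ubox^{\phi^*}$ is not \si finite on $X$. Take $G\subs X$
from Lemma~\ref{kernel} and a base $\{U_j\}$ of its portions. Lemma~\ref{greedy}(i) yields
unions $A_{j,m}$ of open cubes of cost less than $2^{-j-m}$ such that $U_j+A_{j,m}$ covers $[-m,m]^d$ up to
measure $2^{-m}$. Put $O_t=\bigcup_{j+m\geq t}A_{j,m}$ and $N=\bigcap_tO_t$. Then $\hm^\phi(N)=0$.
For almost every $z$ and every $j$, we have $z\in U_j+A_{j,m}$ for all large $m$. For such $z$ each set
$G\cap(z-O_t)$ is open and dense in $G$. So $G$ meets $z-N$.

(ii) Take $G$ from Lemma~\ref{kernel} for $\phi^\flat$, and fix a compatible complete metric on $G$.
We construct finite families $\mc P_m$ of pairs $(U,Q)$, where $U$ is a portion of $G$ and $Q$ is an open cube,
such that the sets $U+Q$ cover $[0,1]^d$. Start with $G$ and one large cube.

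Given $\mc P_m$ and $z\in[0,1]^d$, pick $(U,Q)\in\mc P_m$ and $y\in U$ with $z-y\in Q$. Choose an open cube
$B\ni z$ and a portion $U'\ni y$ so that $B-U'$ has positive distance from the complement of $Q$,
the closure of $U'$ in $G$ lies in $U$, and $U'$ has diameter less than $2^{-m}$ in the complete metric.
Finitely many of the cubes $B$ cover $[0,1]^d$. Apply Lemma~\ref{greedy}(ii) to each of these pairs $U',B$
and keep only the cubes $Q'$ that meet $B-U'$. If $\eps$ is small enough, the closure of each $Q'$ lies in $Q$
and the total cost is less than $2^{-m}$. The pairs $(U',Q')$ form $\mc P_{m+1}$, and we regard $(U,Q)$ as
the parent of $(U',Q')$.

The compact set $N_0=\bigcap_m\bigcup\{\overline Q:(U,Q)\in\mc P_m\}$ is $\hm^\phi$-null.
If $z\in[0,1]^d$, K\"onig's Lemma gives a branch $\seq{(U_m,Q_m)}$ with $z\in U_m+Q_m$ for all $m$.
The sets $U_m$ shrink to a point $y\in G$, and $z-y\in N_0$. So $N=N_0+\Zset^d$ works.
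\end{proof}

For $\phi=d$ the function $\phi^\flat$ is constant, and (ii) is the Erd\H os-Kunen-Mauldin Theorem.

\subsection*{The logarithm}
If $d=1$ and $\phi(r)=r^s$ with $0<s<1$, then $\phi^\flat(r)$ is comparable to $r^{1-s}/\log(1/r)$ near $0$.
We show that this is optimal. Erd\H os~\cite{Er} used random sets to show that the logarithm in Lorentz's
bound for the integers is needed. Here covers may mix intervals of all lengths, so our random set must also
have gaps of many lengths.

\begin{lem}\label{gaps}
Let $0<s<1$. There is $c>0$ such that for every large power of two $Q$ there is a set $P$ of integers in
$[0,Q^{10})$ with $\cn_P(Q)\geq Q^9/20$ and the following property. If $\mc A$ is a finite family of
intervals with $\sum_{I\in\mc A}\abs I^s\leq cQ^s\log Q$, then $P+\bigcup\mc A$ misses a part of measure
at least $1$ of every interval of length $Q^{10}$.
\end{lem}
\begin{proof}
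Put $n=Q^{10}$. Choose $C\geq1$ with $\sum_{i\geq0}\exp(-C2^{is})\leq\frac12$ and let $c=(1-s)/(24C)$.
Mark each integer in $[0,n)$ with probability $1/Q$. For each power of two $R\in[Q,Q^{3/2}]$, erase each
block $[jR,(j+1)R)\subs[0,n)$ with probability $\exp(-C(R/Q)^s)$. All choices are independent.
Let $P$ be the set of marked integers that are not erased.

A block of length $Q$ meets $P$ with probability at least $(1-1/e)/2>0.3$. So with probability at least
$1/5$, at least a tenth of these blocks meet $P$, and then $\cn_P(Q)\geq Q^9/20$. With probability at least
$9/10$ we have $\abs P\leq10Q^9$.

Call a set $O\subs\Zset\cap(-n,n)$ \emph{cheap} if it is a union of sets $O_j$ of consecutive integers
with $\sum_j\abs{O_j}^s\leq3cQ^s\log Q$. For large $Q$ this implies $\abs O\leq Q^{3/2}/2$.
Fix a cheap set $O$ and an integer $z$. If $\abs{O_j}<Q$, require that no point of $z-O_j$ be marked.
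Otherwise take a power of two $R\in[\abs{O_j},2\abs{O_j})$ and require that the blocks of length $R$ meeting
$z-O_j$, of which there are at most two, be erased. The $j$-th requirement has probability at least
$\exp(-4C(\abs{O_j}/Q)^s)$. The requirements prescribe compatible values of independent variables. So all of
them hold with probability at least $Q^{-12Cc}=Q^{-(1-s)/2}$, and then $z\notin P+O$.

Let $\zeta$ be the number of integers in $[0,n)\setminus(P+O)$. Its mean is at least $nQ^{-(1-s)/2}$.
It depends on at most $2n$ independent choices, and each changes it by at most $Q^3$. By the bounded
differences inequality~\cite{McD}, the probability that $\zeta<\frac12nQ^{-(1-s)/2}$ is at most
$\exp(-Q^3/4)$. There are at most $(2n)^{Q^{3/2}}$ cheap sets. Hence for large $Q$ we can fix $P$ that
satisfies both size bounds and has $\zeta\geq\frac12nQ^{-(1-s)/2}$ for every cheap set.

Now let $\mc A$ be given. By translation it suffices to consider the interval $[0,n)$. Let $O$ be the set
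of integers $o\in(-n,n)$ such that $[o,o+1)$ meets some $I\in\mc A$ with $\abs I\geq1$. Each such $I$
contributes at most $3\abs I$ consecutive integers, so $O$ is cheap. If an integer $z\in[0,n)$ is not in $P+O$,
then $[z,z+1)$ misses $P+I$ for all these $I$. The intervals shorter than $1$ have total length at most
$cQ^s\log Q$, so their sum with $P$ has measure at most $10cnQ^{s-1}\log Q$. For large $Q$ this is less than
$\zeta-1$.
\end{proof}

\begin{thm}\label{sharp}
Let $0<s<1$ and $\theta(r)=r^{1-s}/L(r)$, where $L>0$ and $L(r)=o(\log(1/r))$ as $r\to0$.
There is a compact set $X\subs\Rset$ on which $\ubox^\theta$ is not \si finite and such that
$X+N\neq\Rset$ whenever $\hm^s(N)=0$.
\end{thm}
\begin{proof}
We choose $\eps_k$, $Q_k$ and $r_k$ by recursion, with $\eps_1=1$. Let $P_k$ be given by
Lemma~\ref{gaps} for $Q_k$, and write
\[
  X_k=\frac{r_k}{Q_k}P_k,\qquad\ell_k=r_kQ_k^9,\qquad b_k=\frac c7\,r_k^s\log Q_k.
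\]
Given $\eps_k$ and $Q_k$, define $r_k$ by the equation $\ell_k=\eps_kb_k$. As $Q_k\to\infty$, the numbers
$r_k$, $b_k$ and $\ell_k$ tend to $0$, we have $\log(1/r_k)=O(\log Q_k)$, and
$r_k^{1-s}\,\cn_{X_k}(r_k)\geq\eps_kc\log Q_k/140$. So we can take $Q_k$ so large that
\[
  \theta(r_k)\,\cn_{X_k}(r_k)\geq k,\qquad b_k\leq\frac1k,\qquad
  \ell_k\leq\frac{r_{k-1}}{2Q_{k-1}}\quad(\text{if }k>1).
\]
Then put $\eps_{k+1}=r_k/(8Q_k\abs{X_k}b_k)$.

Let $Z_k=X_k+X_{k+1}+\dotsb\subs[0,2\ell_k]$ and $X=Z_1$. The set $X$ is compact, and each of its portions
contains a translate of $X_k$ for all large $k$. By Lemma~\ref{kernel}, $\ubox^\theta$ is not \si finite on $X$.

Call a finite family $\mc A$ of open intervals a \emph{$k$-cover} if its cost for the gauge $r^s$ is at most
$b_k$ and $Z_k+\bigcup\mc A$ contains a closed interval $J$ of length $\ell_k$. We claim that a $k$-cover
$\mc A$ gives rise to a $(k+1)$-cover that consists of translates of members of $\mc A$.

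Write $\ell=\ell_{k+1}$, and call $I\in\mc A$ long if $\abs I\geq\ell$ and short otherwise.
Dilate the long intervals seven times about their centers, and let $O$ be the union of the results.
Their cost is at most $7b_k$. By Lemma~\ref{gaps}, rescaled, the set
\[
  E=\{z:[z,z+\ell]\subs J,\ z\notin X_k+O\}
\]
has measure at least $r_k/Q_k-\ell\geq r_k/(2Q_k)$. Let $z\in E$. If $x\in X_k$, $I\in\mc A$ and $x+I+Z_{k+1}$
meets $[z,z+\ell]$, then $z\in x+I+[-\ell,2\ell]$, so $I$ is short. Hence
$[z,z+\ell]\subs Z_{k+1}+\bigcup\mc A_z$, where
\[
  \mc A_z=\{x+I:x\in X_k,\ I\text{ is short},\ z\in x+I+[-\ell,2\ell]\}.
\]
The integral over $z$ of the cost of $\mc A_z$ is at most $4\ell\abs{X_k}b_k$. So for some $z\in E$ this cost
is at most $\ell/\eps_{k+1}=b_{k+1}$. The claim follows.

If $\hm^s(N)=0$ and $X+N=\Rset$, then compactness yields a $1$-cover $\mc A$. By the claim, for every $k$
some member of $\mc A$ has cost at most $1/k$. This is impossible, since $\mc A$ is finite.
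\end{proof}

\section{Borel Conjecture in every dimension}\label{sec:bc}

\begin{defn}
For a regular gauge $\phi$ consider the following statements.
\begin{enumerate}
\item[$\BC_\phi$:] $\ubox^{\phi^*}$ is \si finite on every $\phi$-additive set.
\item[$\dBC_\phi$:] If $\ubox^{\phi^\flat}$ is not \si finite on $X$, then $X+N=\Rset^d$ for some $N$ with
$\hm^\phi(N)=0$.
\end{enumerate}
\end{defn}
Thus $\BC_d$ says that null-additive sets are countable, and $\dBC_d$ is the dual Borel Conjecture
for $\Rset^d$. The hypothesis of the next proposition holds under the Continuum Hypothesis (CH)~\cite{Sh},
and even if $\mathfrak d=\omega_1$~\cite{Ba}.

\begin{prop}\label{fails}
If there is an uncountable null-additive subset of $2^\omega$, then $\BC_s$ fails for every $0<s\leq d$.
\end{prop}
\begin{proof}
Split the binary digit positions of points of $[0,1]^d$ into sets $I$ and $J$ so that $I$ contains
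$\lfloor(d-s)n\rfloor$ of the $dn$ positions on the first $n$ levels. Then $J$ is infinite. Let
$\tau\colon2^I\times2^J\to[0,1]^d$ send digits to the point they represent, and let $Z\subs2^J$ be
uncountable and null-additive. Put $C=\tau(2^I\times\{0\})$, $Z'=\tau(\{0\}\times Z)$ and $X=C+Z'$.

By~\cite[Theorem 5.1 and Proposition 3.2]{Z}, $Z'$ has strict measure zero, so it is null-additive.
Since $\cn_C(r)=O(r^{s-d})$, the set $C$ is $s$-additive. Hence so is $X$.

Suppose $X$ is covered by closed sets $E_j$, $j\in\omega$. For each $z\in Z$, the Baire Category Theorem gives
$j$ and a nonempty basic open set $O\subs2^I$ with $\tau(O\times\{z\})\subs E_j$. Some pair $j,O$ serves
infinitely many $z$. Counting initial segments of digits shows that
$2^{-(d-s)n}\cn_{E_j}(2^{-n})\to\infty$ for this $j$.
\end{proof}

For consistency we adapt the preservation argument of Judah and Shelah~\cite{JS} and Kamburelis~\cite{Ka}.
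For a positive sequence $b=\seq{b_n}$, let $\mc J_b$ be the \si ideal generated by the sets
$E\subs[0,1)^d$ with $\lambda(E^n)=O(b_n)$.

\begin{lem}\label{good}
Let $\PP$ be a finite support iteration of \si centered posets and measure algebras, and let $b$ be
in the ground model. If $\dot Z$ is a name for a member of $\mc J_b$, then the set of ground model points that
some condition forces into $\dot Z$ belongs to $\mc J_b$ in the ground model.
\end{lem}
\begin{proof}
It suffices to consider a name $\dot E$ and a fixed $C$ such that $\lambda(\dot E^n)\leq Cb_n$ is forced
for all $n$. If a poset is the union of centered sets $P_j$, let $Y_j$ be the set of points forced into $\dot E$
by a member of $P_j$. Any finitely many of them are forced into $\dot E$ by one condition, so
$\lambda(Y_j^n)\leq Cb_n$. For a measure algebra, let $Y_j$ be the set of points that belong to $\dot E$ with
probability at least $1/j$. Taking the expectation of $\lambda(\dot E^n)$ gives $\lambda(Y_j^n)\leq jCb_n$.

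Now use induction on the length $\alpha$ of the iteration. At a successor step, apply the preceding paragraph
to the last iterand and then the induction hypothesis. If $\alpha$ has uncountable cofinality, the sequence
$\seq{\dot E^n}$ is coded by a real and has a $\PP_\beta$-name for some $\beta<\alpha$. Apply the induction
hypothesis to $\bigcap_n\dot E^n$.

If $\alpha$ has cofinality $\omega$, let $\beta$ run through a countable cofinal set. In $V^{\PP_\beta}$ choose
a decreasing sequence of conditions in the quotient forcing whose $n$-th term decides $\dot E^n=D_n$.
Let $\dot F_\beta$ name $\bigcap_nD_n\in\mc J_b$. Every condition of $\PP_\alpha$ lies in some $\PP_\beta$, and
if it forces $x\in\dot E$, then it forces $x\in\dot F_\beta$. Apply the induction hypothesis to each $\dot F_\beta$.
\end{proof}

\begin{thm}\label{consistent}
Each of the following is consistent relative to ZFC.
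\begin{enum}
\item $\BC_\phi$ and $\dBC_\phi$ hold for all $d$ and all regular gauges $\phi$ of positive dimension.
\item $\BC_\phi$ holds for all these gauges, Martin's Axiom holds for \si centered posets, and
$\mathsf{cov}(\mc N)=\mathfrak c=\omega_2$, where $\mc N$ is the Lebesgue null ideal.
\end{enum}
\end{thm}
\begin{proof}
Over a model of GCH take a finite support iteration of length $\omega_2$ that uses Cohen forcing at all stages of
cofinality $\omega_1$. For (i) use Cohen forcing at every stage. For (ii) use at the other stages the random
algebra, cofinally often, and \si centered posets of size at most $\omega_1$, with the usual bookkeeping. This
gives the last two assertions of (ii). Write $V_\alpha$ for the intermediate models.

Let $\theta$ be $\phi^*$ or $\phi^\flat$. Suppose that in the final model $\ubox^\theta$ is not \si finite on $X$.
We may assume $X\subs[0,1)^d$. Each $V_\alpha$ with $\alpha<\omega_2$ has only $\omega_1$ codes of $F_\sigma$
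sets. So the usual closing-off argument gives $\alpha<\omega_2$ of cofinality $\omega_1$ such that $\phi$ is coded
in $V_\alpha$, the set $X_\alpha=X\cap V_\alpha$ belongs to $V_\alpha$, and $\ubox^\theta$ is not \si finite on
$X_\alpha$ there. We use the following fact.
\begin{enumerate}
\item[$(*)$] If $X_\alpha\subs\bigcup_{j\in\omega}E_j$ in an extension of $V_\alpha$ by a countable poset,
then some $E_j$ contains a set $Y\subs X_\alpha$ with $Y\in V_\alpha$ and $\ubox_0^\theta(Y)=\infty$.
\end{enumerate}
Indeed, the sets $\{x\in X_\alpha:p\Vdash x\in\dot E_j\}$ form a countable family in $V_\alpha$. Those with
$p$ in the generic filter cover $X_\alpha$, while those of finite $\ubox_0^\theta$ do not.

\emph{Proof of $\BC_\phi$.} Here $\theta=\phi^*$. Present the Cohen forcing at stage $\alpha$ as the set of finite
sequences of blocks, where the $t$-th block is a nonempty finite sequence of numbers of the form $2^{-n}$ whose
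$\phi$-values add up to at most $2^{-t}$. The generic blocks form a sequence $\rr$ with
$\sum_i\phi(r_i)<\infty$. Let $m_n$ be the number of times $2^{-n}$ occurs in $\rr$, and put $b_n=1/\max(1,m_n)$.

If $Y\in V_\alpha$ is bounded and $\ubox^\theta_0(Y)=\infty$, then $\lambda(Y^n)/\phi(2^{-n})$ is unbounded.
A condition of length $t$ can be extended by $\lfloor2^{-t}/\phi(2^{-n})\rfloor$ copies of $2^{-n}$ for any large
$n$. So $m_n\lambda(Y^n)$ is unbounded by genericity. By $(*)$, $X_\alpha\notin\mc J_b$ in $V_{\alpha+1}$.
By Lemma~\ref{good}, applied to the rest of the iteration, $X_\alpha\notin\mc J_b$ in the final model.
By~\eqref{count}, every subset of $[0,1)^d$ in $\mc S(\rr)$ belongs to $\mc J_b$. So $X$ is not $\phi$-thin,
and by Theorem~\ref{main} it is not $\phi$-additive.

\emph{Proof of $\dBC_\phi$ in} (i). Here $\theta=\phi^\flat$, and we follow the plan of Carlson~\cite{Ca}.
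Present the Cohen forcing at stage $\alpha$ as the set of finite sequences $\seq{\mc A_t}$ of finite families of
open rational cubes, where $\mc A_t$ has cost less than $2^{-t}$. For the generic sequence put
$O_j=\bigcup_{t\geq j}\bigcup\mc A_t$ and $N=\bigcap_jO_j$. Then $\hm^\phi(N)=0$.
Let $Y\in V_\alpha$ be bounded with $\ubox^\theta_0(Y)=\infty$. By Lemma~\ref{greedy}(ii) and genericity,
every rational cube is covered by $F+\bigcup\mc A_t$, with $F\subs Y$ finite, for infinitely many $t$.
These inclusions are absolute, so $Y+O_j=\Rset^d$ for all $j$ in every further extension.

Any point $z$ of the final model lies in an extension of $V_\alpha$ by a countable poset that contains the
generic sequence. If $z\notin X+N$, the sets $E_j=\{x\in X_\alpha:z-x\notin O_j\}$ cover $X_\alpha$.
By $(*)$ one of them contains a set $Y$ as above, which contradicts $z\in Y+O_j$.
\end{proof}

In the model of (ii), every set of fewer than $\mathfrak c$ reals is both meager-additive and strongly meager,
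yet all null-additive sets are countable. Cie\'slak~\cite{Ci} earlier found a model, with $\mathfrak b=\omega_1$,
that has uncountable sets of the first two kinds and none of the third.

\section{Remarks and questions}\label{sec:rem}

\subsection*{Packing measure}
In the definition of strict measure zero it makes no difference whether one uses packing measures or
box-counting submeasures. In positive dimension it does. A Bedford-McMullen carpet $X\subs\Rset^2$ of box
dimension $t$ satisfies $\cn_X(r)=O(r^{-t})$, so it is $(2-t)$-additive when $t<2$. If its nonempty rows do not
all contain the same number of rectangles, its $t$-dimensional packing measure is not \si finite, by Peres~\cite{Pe}.

\subsection*{Gauges of dimension zero}
Theorem~\ref{analytic} holds for every regular gauge, but Theorem~\ref{main} cannot be proved in that generality.

\begin{prop}[CH]
Let $d=1$ and let $\phi$ be a regular gauge equal to $(\log_2(1/r))^{-1/2}$ near $0$. There is a
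$\phi$-additive set that is not $\phi$-thin.
\end{prop}
\begin{proof}
Put $n_k=2^{k^4}$ and write $\|x\|$ for the distance from $x$ to $\Zset$. Let $N$ be the set of points that lie in
infinitely many intervals $[c_i,c_i+\rho_i]$, where $\sum_i\phi(\rho_i)<\infty$. For large $k$, at most
$\sqrt{n_{k+1}}$ indices satisfy $2^{-n_{k+1}}<\rho_i\leq2^{-n_k}$. Dirichlet's theorem gives a positive multiple
$\xi_k\leq2^{n_k/2}$ of $2^{n_{k-1}}$ with $\|\xi_kc_i\|\leq2^{-k}$ for all these $i$. For the remaining $k\geq2$ put
$\xi_k=2^{n_{k-1}}$. Let $Z_N$ be the set of $x$ with $\|\xi_kx\|\leq2^{-k}$ for all large $k$. Every $z\in Z_N+N$
satisfies $\|\xi_kz\|\leq3\cdot2^{-k}$ infinitely often, so $Z_N+N$ is null.

Let $\rr$ repeat $2^{-n_k}$ exactly $2^{k^3}$ times. Then $\sum_i\phi(r_i)<\infty$. We claim that
$\bigcap_jZ_{N_j}\notin\mc S(\rr)$ for any countably many sets $N_j$ as above. Let $\xi_k^j$ be their
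frequencies. The set $\{x:\forall j<k\ \|\xi^j_kx\|\leq2^{-k-1}\}$ has period $2^{-n_{k-1}}$ and, by the pigeonhole
principle, density at least $2^{-k(k+1)}$. Starting with $[0,1]$, keep at step $k\geq2$ the closed dyadic
subintervals of length $2^{-n_k}$ that meet this set. The limit is a compact subset of $\bigcap_jZ_{N_j}$, and
each of its portions $U$ satisfies $\liminf_k2^{k^3-n_k}\cn_U(2^{-n_k})>0$. The claim follows by the Baire
Category Theorem.

List all sets $N$ as above as $\seq{N_\alpha:\alpha<\omega_1}$, and all $F_\sigma$ members of $\mc S(\rr)$ as
$\seq{D_\alpha:\alpha<\omega_1}$. Pick $x_\alpha\in\bigcap_{\beta\leq\alpha}Z_{N_\beta}\setminus D_\alpha$.
The set $X=\{x_\alpha:\alpha<\omega_1\}$ is not in $\mc S(\rr)$. It is $\phi$-additive because each
$X\setminus Z_{N_\beta}$ is countable.
\end{proof}

\begin{question}
For which regular gauges is every $\phi$-additive set $\phi$-thin? Is this true for
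$\phi(r)=\exp\bigl(-\sqrt{\log(1/r)}\bigr)$?
\end{question}

\subsection*{Comparing dimensions}
By Proposition~\ref{fails}, each statement $\BC_s$ implies that all null-additive subsets of $2^\omega$ are countable.

\begin{question}
If all null-additive subsets of $2^\omega$ are countable, does $\BC_s$ hold for $0<s<d$?
\end{question}

\end{document}
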